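\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\h}{Hyp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\tp}[1]{{}^{t}#1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
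\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Stable equations define the hyperelliptic locus]{A solution of the hyperelliptic Schottky problem\\ by stable modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable equation for the hyperelliptic locus is a linear combination of theta series of even, unimodular, positive definite quadratic forms which vanishes on hyperelliptic Jacobians of every genus. We prove Codogni's conjecture that, in every genus, the stable equations define the hyperelliptic locus scheme theoretically inside the moduli space of indecomposable principally polarised abelian varieties. We also show that their zero set in the whole Satake compactification is the closure of the hyperelliptic locus. An explicit family of differences of theta series suffices for both statements, and no finite family does. The proof rests on a new characterisation of products of hyperelliptic Jacobians: they are the abelian varieties for which a certain function on the set of non-vanishing theta constants is interpolated by a cubic polynomial over $\F$.
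\end{abstract}
\maketitle

\section{Introduction}

The hyperelliptic Schottky problem asks for equations of the locus $\h_g$ of hyperelliptic Jacobians in the moduli space $\A_g$ of complex principally polarised abelian varieties of dimension $g$. The classical answer, due to Mumford \cite{Mum}, Poor \cite{Poor94} and Salvati Manni \cite{SM}, is given by the vanishing of certain theta constants. These equations live on a level cover, describe one component of the preimage of $\h_g$ at a time, and depend on $g$. Here we solve the problem with a single system of equations, of level one and independent of the genus.

We first recall the setting of \cite{Cod}. Throughout, $\A_g$ is the coarse moduli space, $\A_g^{ind}$ is the open subset of indecomposable abelian varieties, and $\h_g^S$ is the closure of $\h_g$ in the Satake compactification
\[\A_g^S=\A_g\sqcup\A_{g-1}\sqcup\dots\sqcup\A_0\,.\]
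A \emph{stable modular form} is a sequence $F=(F_g)_{g\geq0}$ of Siegel modular forms such that $F_g$ restricts to $F_{g-1}$ on the boundary of $\A_g^S$. The theta series $\Theta_\Lambda=(\Theta_{\Lambda,g})_{g\geq 0}$ of an even, unimodular, positive definite quadratic form $\Lambda$ is stable, and Freitag \cite{Fre} proved that these series span all stable modular forms. One calls $F$ a \emph{stable equation} for the hyperelliptic locus if $F_g$ is zero on $\h_g$ for all $g$.

The first example is the Schottky form $\Theta_{D_{16}^+}-\Theta_{E_8\oplus E_8}$, by a theorem of Poor \cite{Poor96}. Codogni proved that the ideal of stable equations is generated by differences of theta series \cite[Theorem 1.2]{Cod}, and he listed finitely many further pairs of quadratic forms, of rank $24$, $32$ and $48$. For the Jacobian locus and for the trigonal locus the corresponding ideals are zero \cite{CSB,SB}; see \cite{CC} for a recent discussion. At the end of the introduction of \cite{Cod}, it is conjectured that the stable equations define $\h_g$ scheme theoretically inside $\A_g^{ind}$ for every $g$. Our main result proves this conjecture, and determines the zero set on the decomposable locus and on the boundary as well.

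\begin{theorem}[= Theorem \ref{main}]\label{main_intro}
For every $g\geq1$ the following hold.
\begin{enumerate}
\item The set of common zeros of the stable equations in $\A_g^S$ is $\h_g^S$.
\item The subscheme of $\A_g^{ind}$ defined by the stable equations is $\h_g$, with its reduced structure.
\end{enumerate}
Both statements remain true if one uses only the explicit differences of theta series of Criterion \ref{criterion}.
\end{theorem}

\begin{corollary}[= Corollary \ref{infinite}]
The ideal of stable equations is not finitely generated, and it is not the radical of a finitely generated ideal.
\end{corollary}

Our quadratic forms are attached to configurations of points in an affine space over $\F$. Their theta series are signed sums of monomials in the theta constants, and we arrange that two of them differ only in monomials which vanish on every hyperelliptic Jacobian. The main difficulty is to show that these equations have no further zeros. They detect only a combinatorial property of the set of non-vanishing theta constants, and this property is a priori much weaker than the condition of Mumford and Poor. The next result, which does not mention stable forms, says that it is enough.

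\begin{theorem}[= Theorem \ref{characterisation} and Lemma \ref{concrete}]\label{char_intro}
A principally polarised abelian variety with period matrix $\tau$ is a product of hyperelliptic Jacobians if and only if there is a polynomial $p$ over $\F$, of degree at most $3$ in $2g$ variables, such that
\[p(x',x'')\equiv\tfrac12\,(x'_1x''_1+\dots+x'_gx''_g)\pmod 2\]
for all characteristics $x=(x',x'')\in\{0,1\}^{2g}$ with $\theta[x](\tau)\neq0$.
\end{theorem}

Elliptic curves count as hyperelliptic. To prove Theorem \ref{char_intro}, we use $p$ to define a commutative product on the group of two-torsion points. The injectivity of the Kummer map at the four-torsion points forces an identity for this product (Section \ref{kummer}). From the identity we recover a set of $2g+2$ elements, which turn out to label the Weierstrass points of a curve (Section \ref{jacobians}).

Some of the ideas come from other subjects. The cubic functions of Section \ref{theta} are non-classical polynomials in the sense of Tao and Ziegler \cite{TZ}. The quadratic forms of Section \ref{forms} are lattices of Type II codes over $\Z/4$, as in \cite{BSBM}. The relation between the two members of a pair is modelled on the phase problem behind the failure of the LU--LC conjecture for stabiliser states \cite{GV,JCWY}. Theorem \ref{char_intro} has a combinatorial analogue in the theorem of Geelen and Gerards \cite{GG}, which recognises graphic matroids by a linear system over $\F$. None of these results is used in the proofs, nor are the equations of \cite{Cod}.

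We make no claim about the scheme structure along the decomposable locus, which the conjecture excludes, and we do not classify all the pairs of quadratic forms which give stable equations.

\section{Theta constants and cubic functions}\label{theta}

In this section we fix the notation, recall the classical results that we need, and introduce admissible sets of characteristics. General references are \cite{Igusa} and \cite{Mum}.

Let $V=V_g=\F^g\times\F^g$. When we need integers, we represent the entries of $x=(x',x'')\in V$ by $0$ and $1$. The parity and the symplectic form are the $\F$-valued functions
\[e(x)=x'\cdot x''\,,\qquad \pr xy=x'\cdot y''+x''\cdot y'\,.\]
For $\tau$ in the Siegel upper half space $\HH_g$ and $z\in\C^g$, put
\[\theta[x](\tau,z)=\sum_{p\in\Z^g+x'/2}\exp\bigl(\pi i\,\tp p\tau p+2\pi i\,p\cdot z+\pi i\,p\cdot x''\bigr)\,.\]
We write $\theta[x](\tau)=\theta[x](\tau,0)$ and
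\[S(\tau):=\{x\in V\mid\theta[x](\tau)\neq0\}\,.\]
This set consists of even characteristics, that is, of zeros of $e$. We will use three standard facts.

\smallskip
\noindent\emph{The transformation law.} The group $\G_g=Sp(2g,\Z)$ acts on $V$ by affine maps. This action identifies $\G_g/\G_g(2)$ with the group $G_g\cong Sp(2g,\F)$ of all affine maps $\varphi\colon V\to V$ such that $e\circ\varphi=e$. If $\gamma\in\G_g$ has lower blocks $\gamma_1,\gamma_2$ and $J=\gamma_1\tau+\gamma_2$, then
\begin{equation}\label{law}
\theta[\gamma x](\gamma\tau,\tp J^{-1}z)=\zeta\,\det(J)^{1/2}\exp(\pi i\,\tp zJ^{-1}\gamma_1z)\,\theta[x](\tau,z)\,,
\end{equation}
where $\zeta$ is an eighth root of unity independent of $\tau$ and $z$.

\smallskip
\noindent\emph{Riemann's relation.} For all $x\in V$,
\begin{equation}\label{riemann}
\theta[x](\tau)^4=2^{-g}\sum_{y\in V}(-1)^{\pr xy}\theta[y](\tau)^4\,.
\end{equation}

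\noindent\emph{The embedding theorem.} The theta constants are modular forms of weight $\frac12$ for the normal subgroup $\G_g(4,8)$ of $\G_g$. This subgroup acts freely on $\HH_g$, and the theta constants embed $\A_g(4,8)=\HH_g/\G_g(4,8)$ as a locally closed subvariety of projective space (\cite[Chapter V]{Igusa}; see also \cite[Section 3]{Gru}).

\smallskip
For a function $m$ on $\F^n$ with values in an abelian group, set $\D_am(x)=m(x+a)-m(x)$. These operators commute and satisfy
\begin{equation}\label{delta}
\D_{a+b}=\D_a+\D_b+\D_a\D_b\,,\qquad \D_a\D_a=-2\D_a\,.
\end{equation}
An $\F$-valued function is a polynomial of degree at most $d$ if and only if its differences of order $d+1$ vanish.

\begin{definition}[Cubic functions and admissible sets]
A function $m\colon\F^n\to\Z/4$ is cubic if $\D_a\D_b\D_c\D_dm=0$ for all $a,b,c,d$. A lift of the parity is a cubic function $m\colon V\to\Z/4$ with $m\equiv e\pmod2$. A subset of $V$ is admissible if some lift of the parity vanishes on it.
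\end{definition}

The composition of a cubic function with an affine map is cubic. Hence, if $\varphi\colon V_h\to V_g$ is affine and $e\circ\varphi=e$, the preimage of an admissible set is admissible. In particular, admissibility is invariant under $G_g$.

If $\ell$ is a linear form and $s=\pm(-1)^{\ell}$, then $\D_as=-2\ell(a)s$, with $\ell(a)\in\{0,1\}$. So the fourth differences of $s$ are divisible by $16$, and an integer-valued function of the form $\frac14\sum_j\pm(-1)^{\ell_j}$ is cubic when reduced modulo $4$.

\begin{lemma}\label{concrete}
Let $\tilde e(x)=\sum_rx'_rx''_r\in\Z$. A set $S$ of even characteristics is admissible if and only if $\tilde e/2$ agrees modulo $2$ on $S$ with a polynomial of degree at most $3$.
\end{lemma}
\begin{proof}
Since $x'_rx''_r=\frac14(1-(-1)^{x'_r})(1-(-1)^{x''_r})$, the function $\tilde e$ is a lift of the parity. The lifts are therefore the functions $\tilde e+2p$, where $p\colon V\to\F$ has vanishing fourth differences.
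\end{proof}

\begin{lemma}\label{36}
The set of the $36$ even characteristics in $V_3$ is not admissible.
\end{lemma}
\begin{proof}
If $\deg p\leq3$, then $(1+e)p$ has degree at most $5$, so its sum over $\F^6$ is zero. Thus $p$ has sum zero over the even characteristics. On the other hand, $\tilde e/2$ is equal to $1$ at nine of them and to $0$ at the others.
\end{proof}

We now describe the lifts which come from curves. We regard the subsets of $\{1,\dots,2g+2\}$ as vectors in $\F^{2g+2}$, so that their sum is the symmetric difference. Let $\mathcal E$ be the affine space of the subsets $I$ with $|I|\equiv g+1\pmod 2$.

\begin{definition}[Labelling]
A labelling is an affine map $V\to\mathcal E$, $x\mapsto I_x$, which induces a bijection between $V$ and $\mathcal E$ modulo complementation, and such that the integer
\[\nu(x):=\tfrac12\bigl(|I_x|-g-1\bigr)\]
is congruent to $e(x)$ modulo $2$ for all $x$.
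\end{definition}

Put $s_j(x)=-1$ if $j\in I_x$, and $s_j(x)=1$ otherwise. Then
\begin{equation}\label{nu}
\nu=-\tfrac14\,(s_1+\dots+s_{2g+2})\,,
\end{equation}
so $\nu$ modulo $4$ is a lift of the parity.

\begin{theorem}[Mumford {\cite[Chapter IIIa]{Mum}}, Poor {\cite[Main Theorem 2.6.1]{Poor94}}]\label{MP}
Let $\tau\in\HH_g$.
\begin{enumerate}
\item Suppose that $\tau$ is a period matrix of a hyperelliptic curve with Weierstrass points $p_1,\dots,p_{2g+2}$. Then there is a labelling for which $x$ corresponds to the theta characteristic $\sum_{j\in I_x}p_j+\frac12(g-1-|I_x|)\,g^1_2$, and $S(\tau)=\{x\mid\nu(x)=0\}$.
\item Suppose that $\tau$ is indecomposable and that $S(\tau)\subset\{x\mid\nu(x)=0\}$ for some labelling. Then $\tau$ is a period matrix of a hyperelliptic curve.
\end{enumerate}
\end{theorem}

Mumford proved the second item assuming equality of the two sets, and Poor replaced the non-vanishing condition by indecomposability. The first item shows that $S(\tau)$ is admissible when $\tau$ is hyperelliptic.

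\section{Quadratic forms and elementary equations}\label{forms}

In this section we construct the stable equations and compute some of their components.

\begin{definition}[Configuration]
A configuration is a sequence $x_1,\dots,x_N$ of points of $\F^n$, possibly repeated, such that $8$ divides $N$, the points affinely span $\F^n$, and for every affine function $c\colon\F^n\to\F$ the number of indices $k$ with $c(x_k)=1$ is divisible by $4$.
\end{definition}

Fix a configuration. For an affine function $c$, let $\bar c=(c(x_k))_k\in\{0,1\}^N\subset\Z^N$. The weight of $\overline{c+d}$ is the sum of the weights of $\bar c$ and $\bar d$ minus $2\,\bar c\cdot\bar d$, so all the products $\bar c\cdot\bar d$ are even. Let $c_0=1$, and let $c_1,\dots,c_n$ be the coordinates of $\F^n$. The vectors $\bar c_0,\dots,\bar c_n$ are independent modulo $2$. Hence
\[\Lambda'=\{z\in\Z^N\mid z\cdot\bar c\text{ is even for every affine function }c\}\]
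has index $2^{n+1}$ in $\Z^N$. For $0\leq r,s\leq n$ put
\[b_{rs}=\tfrac12\,\bar c_r\cdot\bar c_s\ \text{ if }r<s\,,\qquad b_{rr}=\tfrac14\,\bar c_r\cdot\bar c_r\,,\qquad b_{rs}=0\ \text{ if }r>s\,.\]
Given a subset $D\subset\F^n$, choose $v_0,\dots,v_n\in\Z^N$ such that
\[v_r\cdot\bar c_s\equiv b_{rs}+\sum_{x\in D}c_r(x)c_s(x)\pmod2\qquad\text{for all }r,s\,.\]
These vectors are unique modulo $\Lambda'$. Let $\Lambda_D$ be the lattice generated by $\Lambda'$ and by the vectors $y_r=\frac12\bar c_r+v_r$, with the standard scalar product.

\begin{lemma}
The lattice $\Lambda_D$ is even, unimodular and positive definite, of rank $N$.
\end{lemma}
\begin{proof}
For $z\in\Z^N$ we have $z\cdot z\equiv z\cdot\bar c_0\pmod 2$. So $\Lambda'$ is even, and by definition it pairs integrally with each $y_r$. Modulo $2$ we have
\[2\,y_r\cdot y_s\equiv\tfrac12\bar c_r\cdot\bar c_s+b_{rs}+b_{sr}\equiv0\quad(r\neq s)\,,\qquad
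y_r\cdot y_r\equiv\tfrac14\bar c_r\cdot\bar c_r+v_r\cdot\bar c_r+v_r\cdot\bar c_0\equiv b_{r0}\equiv0\,;\]
for $r=0$, the last congruence holds because $b_{00}=N/4$. Thus $\Lambda_D$ is even. The $y_r$ are independent in $\frac12\Z^N/\Z^N$, and $2y_r\in\Lambda'$. Therefore $[\Lambda_D:\Lambda']=2^{n+1}=[\Z^N:\Lambda']$.
\end{proof}

It is convenient to add variables $z_1,\dots,z_N\in\C^h$ to the theta series of degree $h$:
\[\Theta_{\Lambda,h}(\tau;z_1,\dots,z_N)=\sum_Y\exp\Bigl(\pi i\sum_k\tp Y_k\tau Y_k+2\pi i\sum_kY_k\cdot z_k\Bigr)\,.\]
Here $Y$ runs over the $h\times N$ matrices whose rows lie in $\Lambda$, and $Y_k$ is the $k$-th column. The usual theta series is the value at $z_1=\dots=z_N=0$.

\begin{proposition}\label{expansion}
For every $h\geq1$ there are signs $\varepsilon(\varphi)=\pm1$, independent of $D$, such that
\[\Theta_{\Lambda_D,h}(\tau;z_1,\dots,z_N)=2^{-h(n+1)}\sum_{\varphi}\varepsilon(\varphi)\,(-1)^{\sum_{x\in D}e(\varphi(x))}\prod_{k=1}^N\theta[\varphi(x_k)](\tau,z_k)\,,\]
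where $\varphi$ runs over all affine maps $\F^n\to V_h$.
\end{proposition}
\begin{proof}
For an affine function $c=\sum_{r\in R}c_r$, let $y_c^D=\sum_{r\in R}y_r\in\frac12\bar c+\Z^N$. The lattice $\Lambda_D$ is the disjoint union of the cosets $y_c^D+\Lambda'$. For an affine function $d$, the number $\beta(c,d)=y_c^{\varnothing}\cdot\bar d$ is an integer. The vector $y_c^D-y_c^{\varnothing}$ is integral, so its product with $\bar d$ is linear in $d$ modulo $2$. This gives
\[y_c^D\cdot\bar d\equiv\beta(c,d)+\sum_{x\in D}c(x)d(x)\pmod2\,.\]
By the orthogonality of characters, the indicator function of $\Lambda_D$ on $\frac12\bar c+\Z^N$ is
\[y\longmapsto2^{-n-1}\sum_d(-1)^{y\cdot\bar d+\beta(c,d)+\sum_{x\in D}c(x)d(x)}\,.\]
Apply this to each row of $Y$. We obtain a sum over affine functions $c^{(1)},\dots,c^{(h)},d^{(1)},\dots,d^{(h)}$, which are the components of an affine map $\varphi\colon\F^n\to V_h$, and $\sum_jc^{(j)}d^{(j)}=e\circ\varphi$. For a fixed $\varphi$, the column $Y_k$ runs over $\Z^h+\varphi(x_k)'/2$, and the factors $(-1)^{y\cdot\bar d}$ multiply to $\prod_k\exp(\pi i\,Y_k\cdot\varphi(x_k)'')$. The formula follows, with $\varepsilon(\varphi)=(-1)^{\sum_j\beta(c^{(j)},d^{(j)})}$.
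\end{proof}

\begin{criterion}[Elementary equations]\label{criterion}
Let $x_1,\dots,x_N$ be a configuration in $\F^n$. Let $E\subset\F^n$ be a subset such that $\sum_{x\in E}m(x)$ is even for every cubic function $m$ which vanishes at $x_1,\dots,x_N$. Then, for every $D\subset\F^n$,
\[\Theta_{\Lambda_D}-\Theta_{\Lambda_{D\triangle E}}\]
is a stable equation for the hyperelliptic locus, where $\triangle$ is the symmetric difference. We call it an elementary equation.
\end{criterion}
\begin{proof}
In degree $0$ both series are equal to $1$. Let $\tau\in\HH_h$ be hyperelliptic, and take the labelling of Theorem \ref{MP}(1). Suppose that the term of $\varphi$ in Proposition \ref{expansion} is non-zero at $(\tau;0,\dots,0)$. Then $\nu\circ\varphi$, reduced modulo $4$, is a cubic function which vanishes at every $x_k$. Hence $\sum_{x\in E}e(\varphi(x))=0$, and this term has the same sign for $D$ and for $D\triangle E$.
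\end{proof}

We now fix $g$ and identify a large space of degree $g$ components of stable equations. Let $B$ be the algebra of functions on $\HH_g$ spanned by the monomials in the even theta constants whose degree is divisible by $8$, graded by the weight. The finite group $\G_g/\G_g(4,8)$ acts on $B$ by the slash operators $f\mapsto f|\gamma$. By (\ref{law}), it permutes the monomials up to scalars, acting on their characteristics through $G_g$.

Let $\ia\subset B$ be the span of the monomials whose set of characteristics affinely spans $V$ and is not admissible. Both properties pass to larger sets and are invariant under $G_g$. So $\ia$ is a homogeneous ideal, stable under $\G_g$.

\begin{proposition}\label{trace}
Every homogeneous $\G_g$-invariant element of $\ia$ is the degree $g$ component of a linear combination of elementary equations of the same weight.
\end{proposition}
\begin{proof}
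An invariant element equals its average under $\G_g/\G_g(4,8)$. It is thus enough to treat the average of one of the monomials $\mu=\prod_{k=1}^N\theta[x_k]$ which span $\ia$. The group $\G_g(2)$ acts on $\mu$ by a character. If this character is non-trivial the average is zero, so we assume that $\mu$ is invariant under $\G_g(2)$.

We claim that $x_1,\dots,x_N$ is a configuration in $V=\F^{2g}$. Since $\G_g(2)$ is normal, $\prod_k\theta[\varphi(x_k)]$ is invariant under $\G_g(2)$ for every $\varphi\in G_g$. The translation $\tau_{11}\mapsto\tau_{11}+2$ multiplies $\theta[x]$ by $i^{x'_1}$. So the affine function $x\mapsto\varphi(x)'_1$ takes the value $1$ at $x_k$ for a number of indices divisible by $4$. As $Sp(2g,\F)$ is transitive on non-zero linear forms, every non-constant affine function has this form up to adding $1$. Since $8$ divides $N$, the claim follows.

The reductions modulo $2$ of the cubic functions vanishing at all the $x_k$ form an $\F$-vector space. It does not contain $e$, because the set of the $x_k$ is not admissible. By linear duality there is a set $E$ as in Criterion \ref{criterion} with $e(E)=1$, where we write $e(D)=\sum_{x\in D}e(x)$. Therefore
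\[F:=\sum_{D\subset V}(-1)^{e(D)}\Theta_{\Lambda_D}=\sum_{e(D)=0}\bigl(\Theta_{\Lambda_D}-\Theta_{\Lambda_{D\triangle E}}\bigr)\]
is a sum of elementary equations. In Proposition \ref{expansion}, the sum over $D$ kills every $\varphi$ with $e\circ\varphi\neq e$. Thus, for a constant $\kappa>0$,
\[F_g(\tau;z_1,\dots,z_N)=\kappa\sum_{\varphi\in G_g}\varepsilon(\varphi)\,\mu_\varphi\,,\qquad\mu_\varphi:=\prod_k\theta[\varphi(x_k)](\tau,z_k)\,.\]

Extend the slash operators to functions of $(\tau;z_1,\dots,z_N)$, using the product of the $N$ automorphy factors in (\ref{law}) without the roots of unity. Theta series of even unimodular lattices are invariant under this action, hence so is $F_g$. Moreover, $\mu_\varphi|\gamma$ is a constant multiple of $\mu_{\gamma^{-1}\varphi}$. The functions $\theta[x](\tau,\cdot)$, $x\in V$, are linearly independent, since they have different multipliers under the period lattice. An affine map is determined by its values at the $x_k$, so the $\mu_\varphi$ are linearly independent too. Comparing coefficients in $F_g|\gamma=F_g$, we find
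\[\varepsilon(\mathrm{id})\,\mu_{\mathrm{id}}|\gamma=\varepsilon(\gamma^{-1})\,\mu_{\gamma^{-1}}\,.\]
Summing over $\gamma\in\G_g/\G_g(2)$ and putting $z_1=\dots=z_N=0$, we see that $F_g$ is a non-zero multiple of the average of $\mu$.
\end{proof}

\begin{example}[Equations of rank $72$]
Take $\F^6=V_3$, and list each of the $36$ even characteristics twice. Let $E$ be the set of the ten points $x$ such that $(x'_r,x''_r)\neq(0,0)$ for at most one $r$. By (\ref{delta}), the cubic functions are spanned over $\Z/4$ by the square-free monomials of degree at most $2$ in the coordinates and by twice those of degree $3$. On these one checks that
\[\sum_{e(x)=0}m(x)=2\sum_{x\in E}m(x)\,.\]
So Criterion \ref{criterion} applies, and it gives pairs of quadratic forms of rank $72$. The product $\chi_{18}$ of the even theta constants is a modular form of weight $18$ for $\G_3$, and it defines the hyperelliptic locus \cite{IPI}. For the form $F$ of the previous proof, $F_3$ is a non-zero multiple of $\chi_{18}^2$.
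\end{example}

\section{Lifts of the parity and the Kummer variety}\label{kummer}

In this section $\tau\in\HH_g$ is indecomposable. We prove an identity for the lifts of the parity which vanish on $S(\tau)$.

For $\sigma\in\F^g$, let $K_\sigma(z)=\theta[\sigma,0](2\tau,2z)$, and let $K(z)\in\C^{2^g}$ be the vector of these second order theta functions. It is never zero. Since the abelian variety $X=\C^g/(\Z^g+\tau\Z^g)$ is indecomposable, $K$ induces an injective map from $X/\pm1$ to projective space \cite[Theorem 4.8.1]{BL}.

For $x\in V$, define a real orthogonal matrix $U_x$ by its action on the standard basis:
\[U_x\,\delta_\sigma=(-1)^{x''\cdot\sigma}\delta_{\sigma+x'}\,.\]
These matrices satisfy
\begin{equation}\label{heis}
U_bU_x=\pm U_{b+x}\,,\qquad U_b\,U_x\,\tp U_b=(-1)^{\pr bx}U_x\,.
\end{equation}
They form an orthogonal basis of the space of $2^g\times2^g$ matrices for the Hermitian product $(A,A')=\operatorname{tr}(A^*A')$. The series defining $K$ shows that $K(z+\frac12(\tau b'+b''))$ is proportional to $U_bK(z)$, and the addition formula for theta functions reads
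\begin{equation}\label{addition}
\tp K(z)\,U_x\,K(z)=\theta[x](\tau,0)\,\theta[x](\tau,2z)\,.
\end{equation}

\begin{lemma}\label{w}
Let $a\in V$, and let $w$ be a unit vector proportional to $K(\frac14(\tau a'+a''))$. Put $S_a=S(\tau)\cap(S(\tau)+a)$.
\begin{enumerate}
\item The matrix $w\,\tp w$ is a linear combination of the $U_x$ with $x\in S_a$.
\item The vector $w$ is an eigenvector of $U_b$ if and only if $b\in\{0,a\}$.
\item The set $S_a$ is not empty, and if $\pr b\cdot$ is constant on it then $b\in\{0,a\}$. In particular, $S(\tau)$ affinely spans $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=\frac14(\tau a'+a'')$. The coefficient of $U_x$ in $w\,\tp w$ is $2^{-g}\,\tp wU_xw$, and $\theta[x](\tau,2z)$ is a non-zero multiple of $\theta[x+a](\tau)$. So (1) follows from (\ref{addition}).

By the injectivity of the Kummer map, $U_bw$ is proportional to $w$ if and only if $z+\frac12(\tau b'+b'')=\pm z$ in $X$. This gives (2).

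The set $S_a$ is not empty by (1). If $\pr b\cdot$ is constant on it, then (1) and (\ref{heis}) give $(U_bw)\,\tp{(U_bw)}=\pm w\,\tp w$, and we conclude by (2). The last assertion is the case $a=0$.
\end{proof}

Let $m$ be a lift of the parity. Its third differences are constant, and they are even because $e$ is quadratic. So we can define $T(a,b,c)\in\F$ by
\[\D_a\D_b\D_cm=2\,T(a,b,c)\,.\]
By (\ref{delta}), $T$ is a symmetric trilinear form, and $T(a,a,b)=\D_a\D_be=\pr ab$. The formula
\begin{equation}\label{product}
\pr{a*b}{c}=T(a,b,c)
\end{equation}
defines a commutative bilinear product on $V$, with $a*a=a$.

\begin{proposition}\label{idempotent}
If $m$ vanishes on $S(\tau)$, then
\begin{equation}\label{star}
a*(a*b)+a*b\in\{0,a\}\qquad\text{whenever }\pr ab=0\,.
\end{equation}
\end{proposition}
\begin{proof}
Fix $a$, let $w$ be as in Lemma \ref{w}, and put $\rho(b)=|w^*U_bw|$. By Lemma \ref{w}(2), we have $\rho(b)<1$ for $b\notin\{0,a\}$. We first prove that
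\begin{equation}\label{rho}
\rho(b)=\rho(b+a*b)\,\rho(a*b)\qquad\text{for all }b\in V\,.
\end{equation}
Define a unitary operator $R$ on the space of matrices by $R(U_x)=i^{\D_am(x)}U_x$. For $x\in S_a$ we have $m(x)=m(x+a)=0$. So $R$ fixes $W=w\,\tp w$, by Lemma \ref{w}(1). Given $b$, put $c=a*b$. The definition of $T$ gives
\[\D_b\D_am(x)=\D_b\D_am(0)+2\pr cx\,.\]
Together with (\ref{heis}), this shows that
\[R(U_bA)=i^{\D_b\D_am(0)}\,U_bU_c\,R(A)\,\tp U_c\]
for $A=U_x$, hence for every matrix $A$. Therefore
\[\rho(b)=|(W,U_bW)|=|(R(W),R(U_bW))|=|(W,U_bU_c\,W\,\tp U_c)|=\rho(b+c)\,\rho(c)\,,\]
which is (\ref{rho}).

Let $V'$ be the subspace of the $b\in V$ such that $a*(a*b)+a*b\in\{0,a\}$. We claim that $\rho$ vanishes outside $V'$. If not, choose $b\notin V'$ with $\rho(b)>0$ maximal, and put $c=a*b$. Since $a*a=a$, if either $c$ or $b+c$ were in $\{0,a\}$, then $b$ would be in $V'$. So $\rho(c)$ and $\rho(b+c)$ are both smaller than $1$, and by (\ref{rho}) they are both larger than $\rho(b)$. By maximality $c$ and $b+c$ lie in $V'$. Then so does $b$, a contradiction.

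The coefficient of $U_b$ in the projector $ww^*$ has absolute value $2^{-g}\rho(b)$. Hence $ww^*$ is a combination of the $U_b$ with $b\in V'$. If $d$ is orthogonal to $V'$, then $U_d$ commutes with $ww^*$, so $d\in\{0,a\}$ by Lemma \ref{w}(2). This means that $V'$ contains $a^\perp$.
\end{proof}

\section{A characterisation of hyperelliptic Jacobians}\label{jacobians}

The aim of this section is the following result.

\begin{theorem}\label{characterisation}
Let $\tau\in\HH_g$. The set $S(\tau)$ is admissible if and only if the abelian variety defined by $\tau$ is a product of hyperelliptic Jacobians.
\end{theorem}

We first classify the trilinear forms which satisfy (\ref{star}). This produces a labelling, and we then check the hypothesis of Theorem \ref{MP}(2), first modulo $4$ and then exactly.

\subsection{Trilinear forms and sets of $2g+2$ points}

\begin{proposition}\label{points}
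Let $g\geq2$, and let $T$ be a symmetric trilinear form on $V$ with $T(a,a,b)=\pr ab$. Suppose that the product (\ref{product}) satisfies (\ref{star}). Then $V$ can be identified with a vector space of subsets of $\{1,\dots,2g+2\}$, all of even cardinality and different from the whole set, in such a way that
\[T(a,b,c)\equiv|a\cap b\cap c|\pmod2\,.\]
\end{proposition}
\begin{proof}
\emph{Step 1.} For $a\in V$, consider the alternating form
\[\Omega_a(b,c)=\pr{a*b}{a*c}+T(a,b,c)+\pr ab\pr ac\,.\]
We identify alternating forms with elements of $\bigwedge^2V$ by means of the symplectic form. Since $\pr{a*b}{a*c}=\pr{a*(a*b)}{c}$, condition (\ref{star}) shows that $\Omega_a$ vanishes on $a^\perp\times a^\perp$. Hence $a\wedge\Omega_a=0$. We claim that there are a linear map $L\colon V\to V$ and a vector $v\in V$ such that
\begin{equation}\label{koszul}
\Omega_a=a\wedge(La+v)\qquad\text{for all }a\,.
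\end{equation}

Choose a basis $\epsilon_1,\dots,\epsilon_{2g}$ of $V$ and indeterminates $t_1,\dots,t_{2g}$. Put $t=\sum t_j\epsilon_j$ and $t^{(2)}=\sum t_j^2\epsilon_j$. The map $a\mapsto\Omega_a$ has degree at most $2$ and vanishes at $0$. Replacing $t_j$ by $t_j^2$ in its linear terms, we represent it by a homogeneous quadratic polynomial $\Omega(t)$. The cubic form $t\wedge\Omega(t)$ vanishes at all points of $\F^{2g}$, so
\[t\wedge\Omega(t)=\sum_{j<k}(t_j^2t_k+t_jt_k^2)\,\beta_{jk}\,,\qquad\beta_{jk}=\beta_{kj}\in\textstyle\bigwedge^3V\,.\]
The product of this expression with $t$ is zero. For distinct $j,k,l$, the coefficients of $t_j^3t_k$ and of $t_j^2t_kt_l$ give
\[\epsilon_j\wedge\beta_{jk}=0\,,\qquad\epsilon_l\wedge\beta_{jk}=\epsilon_k\wedge\beta_{jl}\,.\]
By the first equation, $\beta_{jk}=\epsilon_j\wedge\epsilon_k\wedge v_{jk}$ for some vector $v_{jk}=v_{kj}$. By the second, the $r$-th coordinates of $v_{jk}$ and $v_{jl}$ agree when $r\notin\{j,k,l\}$. So the $r$-th coordinate of $v_{jk}$ is the same for all pairs $\{j,k\}$ not containing $r$, and we may take all the $v_{jk}$ equal to one vector $v$. Then
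\[t\wedge\bigl(\Omega(t)+t^{(2)}\wedge v\bigr)=0\,.\]
The Koszul complex of $t_1,\dots,t_{2g}$ is exact at $\bigwedge^2$, because $2<2g$. Hence $\Omega(t)=t^{(2)}\wedge v+t\wedge Lt$ with $L$ linear, and (\ref{koszul}) follows.

\smallskip
\emph{Step 2.} We show that $v=0$. Put $\lambda(a,b)=\pr{La}{b}$ and
\[\Psi(a,b;d,c)=\pr{a*b}{d*c}+\pr ab\pr dc+\pr ab\lambda(d,c)+\lambda(a,b)\pr dc\,.\]
Equation (\ref{koszul}) says that
\begin{equation}\label{psi}
\Psi(a,b;a,c)=T(a,b,c)+\pr ab\pr vc+\pr ac\pr vb\,.
\end{equation}
Taking $b=a$ and $\pr ac=1$, we get $\lambda(a,a)=\pr va$. This is additive in $a$, so $\lambda$ is symmetric. The right hand side of (\ref{psi}) is linear in $a$, so polarisation gives $\Psi(a,b;d,c)=\Psi(d,b;a,c)$. In particular
\[\Psi(a,a;d,c)=\Psi(d,a;a,c)=\Psi(a,d;a,c)\,.\]
The first term is $T(a,d,c)+\pr va\pr dc$, and the last one is given by (\ref{psi}). Thus
\[\pr va\pr dc=\pr ad\pr vc+\pr ac\pr vd\,.\]
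Since $g\geq2$, for any $a$ we can choose $c,d\in a^\perp$ with $\pr dc=1$. Hence $v=0$, and we obtain
\begin{equation}\label{clean}
\lambda(a,a)=0\,,\qquad\Psi(a,b;a,c)=T(a,b,c)\,.
\end{equation}

\smallskip
\emph{Step 3.} Let $\widehat V=V\oplus\F\one\oplus\F u$. We extend $\pr\cdot\cdot$ to a non-degenerate symmetric form on $\widehat V$, by declaring $\one$ and $u$ orthogonal to $V$ and
\[\pr\one\one=0\,,\qquad\pr\one u=\pr uu=1\,.\]
For $a\in V$, define an endomorphism $M_a$ of $\widehat V$ by
\[M_a\one=a\,,\qquad M_au=a+La\,,\qquad M_ab=a*b+\pr ab\,u+\lambda(a,b)\,\one\quad(b\in V)\,.\]
It depends linearly on $a$, and the formulas show that it is self-adjoint. For $b,c\in V$, equations (\ref{clean}) give
\[M_aa=a\,,\qquad\pr{M_ab}{M_ac}=\Psi(a,b;a,c)=T(a,b,c)=\pr{M_ab}{c}\,.\]

We claim that $M_a$ is idempotent. Assume $a\neq0$, and let $Z=M_a^2+M_a$. This operator is self-adjoint and commutes with $M_a$. We have $Z\one=0$ and $\pr{Zb}{c}=0$ for $b,c\in V$. Also $\pr{Zu}{u}=0$, because $M_au\in V$. It follows that $\chi:=Zu$ lies in $V$, and that $Zb=\pr b\chi\one$ for $b\in V$. Choose $b\in V$ with $\pr ab=1$. Then
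\[\pr b\chi\,a=M_aZb=ZM_ab\equiv\chi\pmod{\F\one}\,,\]
so $\chi\in\{0,a\}$. Hence $\chi=M_a\chi=ZM_au\in\F\one$. Thus $\chi=0$ and $Z=0$.

Since $M_a$, $M_b$ and $M_a+M_b$ are idempotent, $M_a$ and $M_b$ commute. So $\widehat V$ is the orthogonal direct sum of the common eigenspaces of these operators. The vector $\one$ is cyclic, because $\one$, the $M_a\one$ and the $M_aM_b\one$ span $\widehat V$. Therefore the eigenspaces are lines, spanned by the components $\pi_1,\dots,\pi_{2g+2}$ of $\one$. By non-degeneracy, these components form an orthonormal basis.

Use this basis to identify vectors with subsets. Then $\one$ is the whole set, and $\pr yz\equiv|y\cap z|$. The elements of $V$ are orthogonal to $\one$, so they have even cardinality. Finally, $M_a$ is diagonal and $M_a\one=a$, so $M_ay=a\cap y$ for all $y$. Hence $T(a,b,c)=\pr{M_ab}{c}\equiv|a\cap b\cap c|$.
\end{proof}

\subsection{Construction of the labelling}
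In this subsection $g\geq2$, $\tau$ is indecomposable, and $m$ is a lift of the parity which vanishes on $S(\tau)$. By Propositions \ref{idempotent} and \ref{points}, we regard the elements of $V$ as subsets of $\{1,\dots,2g+2\}$. By dimension, the space of all even subsets is $V\oplus\F\one$, and we have $\pr ab\equiv|a\cap b|$.

The functions $x\mapsto|x|/2 \bmod 2$ and $e$ are quadratic forms on $V$ with the same polar form. So there is a subset $I_0$ such that
\[e(x)\equiv|x|/2+|x\cap I_0|\pmod2\qquad\text{for all }x\in V\,.\]
As $\one\notin V$, we can also require that $|I_0|\equiv g+1\pmod2$. Put $I_x=x+I_0$ and $\nu(x)=\frac12(|I_x|-g-1)$. Then $\nu(x)\equiv\nu(0)+e(x)\pmod 2$, and
\[\sum_{x\in V}(-1)^{\nu(x)}=\frac12\sum_{I\in\mathcal E}i^{|I|-g-1}=\frac12\operatorname{Re}\bigl(i^{-g-1}(1+i)^{2g+2}\bigr)=2^g=\sum_{x\in V}(-1)^{e(x)}\,.\]
So $\nu(0)$ is even, and $x\mapsto I_x$ is a labelling.

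\begin{lemma}\label{mod4}
The function $\nu$ is constant modulo $4$ on $S(\tau)$.
\end{lemma}
\begin{proof}
By (\ref{nu}), we have $\D_a\D_b\D_c\nu\equiv2|a\cap b\cap c|\pmod4$. Thus $m$ and $\nu$ have the same third differences, and $m=\nu+2q$ for a polynomial $q\colon V\to\F$ of degree at most $2$.

Call $a\in V$ an \emph{edge} if it is a set $\{j,k\}$ with two elements or the complement of such a set. Let $a$ be an edge and let $x\in S_a$. Either $I_{x+a}$ or its complement is $I_x+\{j,k\}$, so $\nu(x+a)=\pm(\nu(x)+\delta)$ with $\delta\in\{-1,0,1\}$. Both $\nu(x)$ and $\nu(x+a)$ are even. Hence $\delta=0$, and $\nu(x+a)\equiv\nu(x)\pmod4$. Since $m(x)=m(x+a)=0$, the affine function $\D_aq$ vanishes on $S_a$.

The affine function $\D_ae$ also vanishes on $S_a$, and its linear part is $\pr a\cdot$. By Lemma \ref{w}(3), $\D_aq=\eta_a\D_ae$ for some $\eta_a\in\F$. If the pairs defining two edges $a$ and $b$ have exactly one element in common, then $\pr ab=1$ and
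\[\eta_a=\D_b\D_aq=\eta_b\,.\]
So $\eta_a$ takes the same value $\eta$ on all the edges. The edges span $V$, hence $q+\eta e$ is constant. On $S(\tau)$ both $e$ and $m$ vanish, and the lemma follows.
\end{proof}

The next proof uses the density argument which shows that the Hadamard and $\pi/8$ gates are universal for one qubit \cite{BMPRV}.

\begin{lemma}\label{exact}
The function $\nu$ is zero on $S(\tau)$.
\end{lemma}
\begin{proof}
Define $f\colon\F^{2g+2}\to\C$ by $f(x)=f(x+\one)=\theta[x](\tau)^4$ for $x\in V$, and by $f(y)=0$ if $|y|$ is odd. We view $f$ as a non-zero vector of $(\C^2)^{\otimes(2g+2)}$. Let a matrix $A\in U(2)$ act by $A$ on the factors with index outside $I_0$, and by its complex conjugate on those with index in $I_0$. Consider
\[H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\,,\qquad P_t=\begin{pmatrix}1&0\\0&t\end{pmatrix}\quad(|t|=1)\,.\]
We have $(Hf)(y)=2^{-g-1}\sum_z(-1)^{|y\cap z|}f(z)$. This is zero when $|y|$ is odd, and it equals $f(y)$ when $|y|$ is even, by Riemann's relation (\ref{riemann}). So $Hf=f$.

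The matrix $P_t$ multiplies the coordinate of index $y$ by
\[t^{|y\setminus I_0|-|y\cap I_0|}=t^{|y+I_0|-|I_0|}\,.\]
On the support of $f$ we have $|y+I_0|=g+1\pm2\nu(x)$, with $x\in S(\tau)$. Since $\nu(x)$ is even and constant modulo $4$, this number is constant modulo $8$. Hence $f$ is an eigenvector of $P_\zeta$, where $\zeta=\exp(\pi i/4)$.

The stabiliser of the line $\C f$ is a closed subgroup of $U(2)$ which contains the scalars. Its image in $PU(2)=SO(3)$ contains the images of $P_\zeta$ and $HP_\zeta H$, which are rotations of order $8$ about different axes. No proper closed subgroup of $SO(3)$ has this property: the tetrahedral, octahedral and icosahedral groups have no element of order $8$, and in a subgroup of $O(2)$ all the rotations of order greater than $2$ have the same axis.

So $f$ is an eigenvector of every $P_t$, that is, $|y+I_0|$ is constant on the support of $f$. This support is stable under complementation, so the constant is $g+1$.
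\end{proof}

\subsection{Proof of Theorem \ref{characterisation}}
Both conditions are invariant under $\G_g$. We may therefore assume that $\tau=\tau_1\oplus\dots\oplus\tau_k$, with each $\tau_j$ indecomposable. Then
\begin{equation}\label{prodS}
S(\tau)=S(\tau_1)\times\dots\times S(\tau_k)\,.
\end{equation}
If every $\tau_j$ is hyperelliptic, the sum of the lifts given by Theorem \ref{MP}(1) is a lift of the parity which vanishes on $S(\tau)$.

Conversely, suppose that $S(\tau)$ is admissible. Choose $y_j\in S(\tau_j)$ for $j\geq2$. The affine map $x\mapsto(x,y_2,\dots,y_k)$ preserves the parity, so $S(\tau_1)$ is admissible. If $\tau_1$ has dimension one, there is nothing to prove. Otherwise, Lemma \ref{exact} and Theorem \ref{MP}(2) show that $\tau_1$ is hyperelliptic. The same argument applies to the other factors. \qed

\section{The scheme defined by the stable equations}

In this section we prove Theorem \ref{main_intro}. We first determine the subspace of $\HH_g$ defined by the ideal $\ia$ of Section \ref{forms}, and then we pass to the quotient.

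\begin{proposition}\label{ideal}
The zero set of $\ia$ in $\HH_g$ is the set of period matrices of products of hyperelliptic Jacobians. On the open set of indecomposable period matrices, $\ia$ generates the ideal sheaf of the reduced hyperelliptic locus.
\end{proposition}
\begin{proof}
If $S(\tau)$ is admissible, so are its subsets, and every monomial in the definition of $\ia$ vanishes at $\tau$. For every $\tau$, the set $S(\tau)$ affinely spans $V$, by Lemma \ref{w}(3) and (\ref{prodS}). So, if $S(\tau)$ is not admissible, $\prod_{x\in S(\tau)}\theta[x]^8$ is an element of $\ia$ which does not vanish at $\tau$. The first assertion now follows from Theorem \ref{characterisation}.

For $g\leq2$ every indecomposable period matrix is hyperelliptic, and we are done. Let $g\geq3$, and let $\tau$ be a period matrix of the curve $C\colon y^2=\prod_{j=1}^{2g+2}(t-a_j)$, with the labelling of Theorem \ref{MP}(1). Let $I$ be a subset of $\{1,\dots,g-1\}$ with $g-3$ elements, and let $x_I$ be the characteristic labelled by $I$ or by its complement. It is even, and it does not lie in $S(\tau)$.

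We claim that $S(\tau)\cup\{x_I\}$ is not admissible. Choose seven indices outside $I$. The sets $I\cup I'$, with $I'$ an even subset of these seven, label a six-dimensional affine subspace $\Pi\subset V$. The even points of $\Pi$ are $x_I$ and the $35$ points with $|I'|=4$, and the latter lie in $S(\tau)$. A quadratic function on $\F^6$ with $36$ zeros is affinely equivalent to the parity of $V_3$. So the claim follows from Lemma \ref{36}.

Therefore $\ia$ contains the product of $\theta[x_I]$ with a monomial in the $\theta[x]$, $x\in S(\tau)$: we only need all the exponents to be positive and the total degree to be divisible by $8$. That monomial is a unit at $\tau$. So $\theta[x_I]$ belongs to the ideal generated by $\ia$ in the local ring of $\tau$.

It remains to compute the differentials of the $\theta[x_I]$; this part of the argument recovers the scheme-theoretic form of Mumford's theorem proved in \cite{SM}. The cotangent space of $\HH_g$ at $\tau$ is $\Sym^2H^0(C,K_C)$. By the heat equation, $d\theta[x_I]$ is a non-zero multiple of the quadratic term of $\theta[x_I](\tau,z)$ at $z=0$. The theta characteristic $g^1_2+\sum_{j\in I}p_j$ has a two-dimensional space of sections. For a suitable basis, the products of two sections are $\omega$, $t\omega$ and $t^2\omega$, where
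\[\omega=f_I(t)\,\frac{dt}{y}\,,\qquad f_I(t)=\prod_{j\in I}(t-a_j)\,.\]
By the Riemann--Kempf singularity theorem \cite[Chapter VI]{ACGH}, the quadratic term is a non-zero multiple of $\omega\cdot t^2\omega-t\omega\cdot t\omega$. When we write the elements of $\Sym^2H^0(C,K_C)$ as symmetric polynomials in two variables, this is
\[\tfrac12\,(s-t)^2f_I(s)f_I(t)\,.\]
For $1\leq j<k\leq g-1$, its value at $(a_j,a_k)$ is non-zero if and only if $I=\{1,\dots,g-1\}\setminus\{j,k\}$. So the $\binom{g-1}2$ differentials $d\theta[x_I]$ are linearly independent, and the $\theta[x_I]$ define a smooth germ of dimension
\[\binom{g+1}2-\binom{g-1}2=2g-1\,.\]
This smooth germ contains the germ defined by $\ia$. The latter contains the germ of the hyperelliptic locus, which has dimension $2g-1$. Hence the three germs coincide.
\end{proof}

A set of modular forms defines the subscheme of $\A_g^S=\Proj\bigoplus_kH^0(\A_g,L_g^k)$ attached to the homogeneous ideal that it generates; here $L_g$ is the determinant of the Hodge bundle. If $F$ is one of these forms, and $H$ is a modular form of the same weight, then $F/H$ is a section of the ideal sheaf wherever $H\neq0$.

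\begin{theorem}\label{main}
Let $g\geq1$, and let $Z_g\subset\A_g^S$ be the subscheme defined by the degree $g$ components of the elementary equations, or of all stable equations. Then $Z_g=\h_g^S$ as sets, and $Z_g\cap\A_g^{ind}=\h_g$ as schemes.
\end{theorem}
\begin{proof}
In both cases $Z_g$ contains the reduced scheme $\h_g^S$. So it is enough to treat the elementary equations, and to prove the opposite inclusions.

By the embedding theorem, $\A_g(4,8)$ is an open subset of $\Proj B$. It is invariant under the finite group $\G=\G_g/\G_g(4,8)$, and its quotient is $\A_g$. Given a point of $\A_g$, choose a homogeneous $H\in B^\G$ of positive weight which does not vanish there. Let $R$ and $\mathfrak b$ be the parts of degree zero of $B[1/H]$ and $\ia[1/H]$. Taking invariants is exact, so
\[R^\G/\mathfrak b^\G=(R/\mathfrak b)^\G\,.\]
In other words, the subscheme defined by $\mathfrak b^\G$ is the quotient of $\Spec R/\mathfrak b$ by $\G$. A quotient of a reduced scheme by a finite group is reduced. By Proposition \ref{ideal}, on the open subset $H\neq0$ of $\A_g$ the ideal $\mathfrak b^\G$ defines a subscheme which is supported on the products of hyperelliptic Jacobians, and is reduced at its indecomposable points.

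Every element of $\mathfrak b^\G$ has the form $F/H^k$, with $F\in\ia$ homogeneous and invariant. By Proposition \ref{trace}, $F$ is a linear combination of degree $g$ components of elementary equations of the same weight as $H^k$. So $\mathfrak b^\G$ is contained in the ideal sheaf of $Z_g$. This proves the equality of schemes $Z_g\cap\A_g^{ind}=\h_g$. It also shows that the points of $Z_g\cap\A_g$ are products of hyperelliptic Jacobians.

Finally, by stability, $Z_g$ meets the boundary stratum $\A_h$ in the set $Z_h\cap\A_h$. So every point of $Z_g$ is a product of hyperelliptic Jacobians of total dimension at most $g$. These products are exactly the points of $\h_g^S$; see \cite[Section 4]{Cod}.
\end{proof}

\begin{corollary}\label{infinite}
The ideal of stable equations is not the radical of a finitely generated ideal. In particular, it is not generated by differences of theta series of quadratic forms of bounded rank.
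\end{corollary}
\begin{proof}
If it were the radical of an ideal with $r$ generators, which we may take homogeneous, then by Theorem \ref{main} the set $\h_g^S$ would be the zero locus of $r$ modular forms for every $g$. Its codimension $\binom{g-1}2$ would be at most $r$, which is false for large $g$. The second assertion follows, because there are finitely many even, unimodular, positive definite quadratic forms of each rank.
\end{proof}

\begin{remark}[The coarse space and the stack]
The scheme-theoretic statement concerns the coarse moduli space, and it cannot hold on the stack. Indeed, the weight of a non-zero stable form is divisible by $4$ \cite{Fre}. If $F$ is a stable equation, then $F_3=\chi_{18}F'$, where $F'$ is a modular form of weight congruent to $2$ modulo $4$. The automorphism $(t,y)\mapsto(-t,iy)$ of the curve $y^2=t^7-t$ acts on the holomorphic differentials with determinant $i$. Hence $F'$ vanishes at the period matrices of this curve, and there the stable equations do not generate the ideal $(\chi_{18})$ in the local ring of $\HH_3$.
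\end{remark}

\end{document}
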